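\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\G{\mathbb G}\def\P{\mathbb P}\def\A{\mathbb A}
\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}
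\def\cQ{\mathcal Q}\def\cT{\mathcal T}\def\cW{\mathcal W}
\def\cHom{\mathcal Hom}\def\cExt{\mathcal Ext}\def\cEnd{\mathcal End}
\def\kp{\mathfrak p}\def\kq{\mathfrak q}\def\km{\mathfrak m}

\begin{document}

\title[Stein algebras and invertible coefficients]
{\'Etale cohomology of Stein algebras with invertible coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist and Hotchkiss computed the Brauer group of the ring $\cO(S)$ of a finite-dimensional Stein space $S$. We extend their theorem in three directions. We compute $H^k_{\et}(\Spec\cO(S),\G_m)$ topologically for all $k\geq 2$ when $S$ is a manifold, and find the optimal range in which these groups are torsion when $S$ is singular. We determine the whole of $H^2_{\et}(\Spec\cO(S),\G_m)$, nontorsion classes included, for arbitrary singularities. Finally, we compute $\Br(\cO(S))$ with no assumption on the dimension of $S$.
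\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stein algebras and their Brauer groups}

Let $S$ be a finite-dimensional Stein space. The ring $\cO(S)$ is rarely noetherian, and its spectrum has many points without geometric meaning. Several of its invariants can nevertheless be read off from the topology of $S$. The main theorem of Benoist and Hotchkiss \cite[Theorems 1.1 and 1.3]{BH} is an isomorphism
\begin{equation}\label{eqBH}
\Br(\cO(S))\simeq H^3(S,\Z)_{\tors}.
\end{equation}
They deduced the case $k=2$ of the isomorphisms
\begin{equation}\label{eqBe}
H^k_{\et}(\Spec\cO(S),\Z/n)\simeq H^k(S,\Z/n),
\end{equation}
which Benoist \cite[Theorem 1.2]{Be} has since established for all $k\geq0$ and $n\geq 1$. Related results for Banach algebras are due to Aoki \cite{Ao}.

The Brauer group is the torsion subgroup of $H^2_{\et}(\Spec\cO(S),\G_m)$. Thus \eqref{eqBH} is one piece of information about the comparison morphisms
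\[
c^k:H^k_{\et}(\Spec\cO(S),\G_m)\to H^k(S,\cO_S^\times)\simeq H^{k+1}(S,\Z)\qquad(k\geq 1).
\]
It is known that $c^1$ is bijective, that $c^2$ is injective but not always surjective, and that the source of $c^2$ is torsion if $S$ is locally factorial, though not in general \cite[Lemma 4.1, Theorems 1.5 and 1.6, Proposition 4.9]{BH}. The isomorphisms \eqref{eqBe} do not control the uniquely divisible part of $\G_m$-cohomology, so they determine neither the groups of degree $k\geq 3$ nor the image of $c^2$. These two problems are the main subject of this article.

\subsection{Higher degrees}

For manifolds, we extend \eqref{eqBH} to all degrees.

\begin{thm}[Theorem \ref{thhigh}]\label{th1}
Let $S$ be a finite-dimensional Stein space that is locally factorial, for instance a manifold. For every $k\geq 2$, the group $H^k_{\et}(\Spec\cO(S),\G_m)$ is torsion. For $k\geq 3$, it is isomorphic to $\varinjlim_n H^k(S,\Z/n)$, and there is an exact sequence
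\[
0\to H^k(S,\Z)\otimes\Q/\Z\to H^k_{\et}(\Spec\cO(S),\G_m)\xrightarrow{c^k}H^{k+1}(S,\Z)_{\tors}\to 0.
\]
\end{thm}

In particular, $H^k_{\et}(\Spec\cO(\C^n),\G_m)=0$ for all $k\geq 1$. Theorem \ref{th1} is the case $e=-1$ of the next result, where the empty set has dimension $-1$.

\begin{thm}[Theorem \ref{thhigh} and Proposition \ref{propsharp}]\label{th2}
Let $S$ be a finite-dimensional Stein space such that $S_{\red}$ is locally factorial outside a closed analytic subset of dimension $\leq e$. Then $H^k_{\et}(\Spec\cO(S),\G_m)$ is torsion for $k\geq e+3$, and isomorphic to $\varinjlim_nH^k(S,\Z/n)$ for $k\geq e+4$. For each $e\geq 0$, there is such a space for which the group of degree $e+2$ is not torsion.
\end{thm}

\subsection{Degree $2$ on singular spaces}

In degree $2$, where $\G_m$-cohomology is the bigger Brauer group of Raeburn and Taylor \cite{RT}, we need no hypothesis on the singularities.

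\begin{thm}[Theorem \ref{thtwo}]\label{th3}
Let $S$ be a finite-dimensional Stein space. Then $c^2$ identifies $H^2_{\et}(\Spec\cO(S),\G_m)$ with the group of those $\alpha\in H^2(S,\cO_S^\times)$ such that $f^*\alpha\in H^2(M,\cO_M^\times)$ is torsion for every holomorphic map $f:M\to S$ from a possibly disconnected complex manifold.
\end{thm}

It is enough to test finitely many maps $f$, namely resolutions of $S_{\red}$ and of its iterated singular loci. The isomorphism \eqref{eqBH} is the torsion part of Theorem~\ref{th3}.

When $S$ has isolated singularities, Theorems \ref{th2} and \ref{th3}, together with Proposition \ref{proptors}, give the kernel and the image of $c^k$ for every $k$. For general $S$, we do not determine the nontorsion classes in the range $3\leq k\leq e+2$.

\subsection{Infinite-dimensional Stein spaces}

Without the hypothesis on the dimension, the morphism \eqref{eqBH} need not be injective or surjective \cite[Propositions 3.8 and 3.10]{BH}. The Brauer group is still a topological invariant, but it must be computed on the Stone--\v Cech compactification $\beta S$.

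\begin{thm}[Theorem \ref{thbeta}]\label{th4}
For every Stein space $S$, there is a natural isomorphism $\Br(\cO(S))\simeq\check H^3(\beta S,\Z)_{\tors}$.
\end{thm}

\subsection{Discarding the exotic points}

Grothendieck proved that $H^k_{\et}(V,\G_m)$ is torsion for $V$ regular noetherian and $k\geq 2$ by identifying Cartier and Weil divisors \cite[II, \S1]{Gr}. As observed in \cite[\S1.6]{BH}, this identification fails at some points of $\Spec\cO(S)$, even for manifolds. Our main tool shows that these points do not contribute to cohomology. Call a finite family of \'etale morphisms a \emph{J-covering} if it becomes jointly surjective after analytification.

\begin{thm}[Theorem \ref{thJ}]\label{th5}
Let $S$ be a finite-dimensional Stein space. The cohomology of any abelian \'etale sheaf on $\Spec\cO(S)$ equals the cohomology of its sheafification for the topology of J-coverings.
\end{thm}

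Theorems \ref{th1} and \ref{th2} follow by running Grothendieck's argument in this topology. For Theorem \ref{th3}, we must moreover split $\alpha$ on a J-covering, whose degree is by definition bounded over all of $S$. This bound comes from a theorem of Brian\c con--Skoda type.

\section{Preliminaries}

Complex spaces are second-countable and possibly nonreduced. Until Section \ref{secbeta}, we let $S$ be a finite-dimensional Stein space and set $A:=\cO(S)$ and $X:=\Spec A$. We write $Z(\cdot)$ for analytic zero sets, and $V(\cdot)$ and $D(\cdot)$ for the usual subsets of a spectrum. Analytic subsets and discrete subsets are understood to be closed.

\subsection{Coherent sheaves}

We use Cartan's Theorems A and B freely \cite{GR}. They imply that if $I\subset A$ is a finitely generated ideal and $Z\subset S$ is the subspace it defines, then $\cO(Z)=A/I$. In particular, $Z(I)\neq\varnothing$ if $I\neq A$. They also allow \emph{interpolation}: a coherent sheaf $\cG$ has a global section with prescribed images in the fibers $\cG_z/\km_z\cG_z$, for $z$ in a discrete set.

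\begin{lem}\label{lemgen}
Let $\cG$ be a coherent sheaf on $S$ that is invertible outside an analytic subset $Z$. Then finitely many global sections generate $\cG$ on $S\setminus Z$. In particular, the zero set of a coherent ideal sheaf is cut out by finitely many of its global sections.
\end{lem}

\begin{proof}
Given finitely many sections, consider the irreducible components, not contained in $Z$, of the locus where they fail to generate. Choose a point outside $Z$ on each component, and add a section that generates $\cG$ at all these points. This lowers the maximal dimension of such components.
\end{proof}

\subsection{Standard \'etale schemes}

An $A$-scheme $Y$ of finite presentation has an analytification $Y^{\an}\to S$ (see \cite{Bi} or \cite[\S2.2]{BH}). The points in the image of $Y^{\an}\to Y$ are called \emph{classical}. If $B$ is a finite free $A$-algebra, then $T:=(\Spec B)^{\an}$ is finite flat over $S$, hence Stein, and $\cO(T)=B$. By Lemma \ref{lemgen}, the complement of an analytic subset of $T$ is the analytification of a quasi-compact open subset of $\Spec B$.

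All \'etale $X$-schemes are taken of finite presentation. We call such a scheme $U$ \emph{standard} if it is given as an open subset of $\Spec B$ with $B$ finite free over $A$. We then keep the notation $B$ and $T$, so that $U^{\an}\subset T$ is open and locally biholomorphic to $S$. Every \'etale $X$-scheme is covered by standard open subsets of the form $D(g)\subset\Spec B$ \cite[Tag 00UE]{SP}.

\begin{lem}\label{lemdiv}
Let $U$ be standard, let $\cG$ be a coherent sheaf on $T$, and let $\sigma,\sigma'\in\cG(T)$ satisfy $\sigma'_z\in\cO_{T,z}\sigma_z$ for all $z\in U^{\an}$. Then there are finitely many $b_l,c_l\in B$ such that $c_l\sigma'=b_l\sigma$ and the $c_l$ have no common zero on $U^{\an}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lemgen} to the coherent ideal of germs $c$ with $c\sigma'\in\cO_T\sigma$ to get the $c_l$. The $b_l$ exist by Theorem B.
\end{proof}

\subsection{Twisted sheaves}

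Fix $\alpha\in H^2(S,\cO_S^\times)$ and a \v Cech cocycle representing it. On any complex space $T$ over $S$, one can consider $\alpha$-twisted coherent sheaves (see \cite{Li} or \cite[\S5.1]{BH}). An invertible one exists if and only if $\alpha$ vanishes on $T$. The sheaves $\cHom$ and $\cExt^1$ between two $\alpha$-twisted coherent sheaves are untwisted coherent sheaves. We view stalks of twisted sheaves as modules by choosing a local trivialization of $\alpha$.

\subsection{Torsion classes}

We record what \eqref{eqBe} says about $\G_m$.

\begin{prop}\label{proptors}
The cokernel of $c^k$ is torsion-free for $k\geq1$. For $k\geq2$, there are exact sequences
\begin{gather}
0\to H^{k-1}_{\et}(X,\G_m)\otimes\Q/\Z\to\varinjlim_nH^k(S,\Z/n)\to H^k_{\et}(X,\G_m)_{\tors}\to0,\label{kummer}\\
0\to\coker(c^{k-1})\otimes\Q/\Z\to H^k_{\et}(X,\G_m)_{\tors}\xrightarrow{c^k}H^{k+1}(S,\Z)_{\tors}\to0.\label{snake}
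\end{gather}
\end{prop}

\begin{proof}
By \eqref{eqBe} and the Kummer sequences, every $n\geq1$ acts invertibly on the cone of $\RR\Gamma_{\et}(X,\G_m)\to\RR\Gamma(S,\cO_S^\times)$. The cokernel of $c^k$ embeds in the cohomology of this cone, hence is torsion-free. The sequence \eqref{kummer} is the colimit of the Kummer sequences on $X$. Comparing it with its analogue on $S$ gives \eqref{snake}, by the snake lemma.
\end{proof}

\section{The J-topology}

\subsection{The Heitmann spectrum}

Let $Y$ be an $A$-scheme of finite presentation. A point $y\in Y$ is a \emph{J-point} if every constructible subset containing $y$ contains a classical point. The set $Y^J$ of J-points is closed in the constructible topology, hence is compact for that topology and is a spectral space for the Zariski topology. Proposition \ref{propJ}\,(i) below implies that $X^J$ contains all closed points, so it is the J-spectrum of $A$ introduced by Heitmann \cite{He}.

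If $Y\to X$ is quasi-finite, then $Y^J$ is the preimage of $X^J$. Indeed, images of constructible sets are constructible, and all points of $Y$ above a classical point are classical.

\begin{prop}\label{propJ}
\leavevmode
\begin{enumerate}
\item[(i)] For every prime ideal $\kp\subset A$, the space $V(\kp)\cap X^J$ is irreducible.
\item[(ii)] The Krull dimension of $X^J$ is at most $\dim S$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The set $V(I)\cap X^J$ is nonempty for each finitely generated ideal $I\subset\kp$. By compactness, so is $V(\kp)\cap X^J$. Suppose that $V(\kp)\cap X^J\subset V(gh)$ with $g,h\in A$. We must show that it lies in $V(g)$ or in $V(h)$.

By compactness, $V(I)\cap X^J\subset V(gh)$ for some finitely generated $I\subset\kp$. Hence $gh$ is locally nilpotent on the subspace $Z$ defined by $I$. Let $\cI_1\subset\cO_Z$ be the coherent ideal of germs killed by a power of $h$, and let $\cI_2$ be its annihilator. Then $\cI_1=\cO_Z$ where $g\neq0$, and $\cI_2=\cO_Z$ where $h\neq0$. Lemma \ref{lemgen} provides finitely generated ideals $I_j\subset\cI_j(Z)$ of $A/I$ with $Z(I_1)\subset Z(g)$ and $Z(I_2)\subset Z(h)$. As $I_1I_2=0$, one of them lies in $\kp/I$, say $I_1$ (the other case is the same). The constructible set $V(I_1)\cap D(g)$ has no classical point, hence no J-point. Thus $V(\kp)\cap X^J\subset V(g)$.

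(ii) For $\kp\in X^J$, let $\delta(\kp)\geq0$ be the minimum of $\dim Z(I)$ over the finitely generated ideals $I\subset\kp$. It suffices to show that $\delta(\kq)<\delta(\kp)$ if $\kp\subsetneq\kq$. Choose $I$ realizing $\delta(\kp)$ and $g\in\kq\setminus\kp$. Let $I'$ be a finitely generated ideal whose zero set is the union of the components of $Z(I)$ not contained in $Z(g)$. The elements of $gI'$ vanish on $Z(I)$, so they belong to $\kp$ because $\kp$ is a J-point. Hence $I'\subset\kp$ and $(I',g)\subset\kq$, while $\dim Z(I',g)<\dim Z(I)$.
\end{proof}

\subsection{Negligible sheaves}

The minimality argument in the next proof is borrowed from Gabber's proof of affine base change \cite{Ga}.

\begin{lem}\label{lemspectral}
Let $W$ be a spectral space and let $Y\subset W$ be closed in the constructible topology. Assume that $\RR\Gamma(Z\cap Y,M)=M$ for all irreducible closed subsets $Z\subset W$ and all abelian groups $M$. Then $\RR\Gamma(W,F)\to\RR\Gamma(Y,F|_Y)$ is an isomorphism for every abelian sheaf $F$ on $W$.
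\end{lem}

\begin{proof}
Let $C^k(F)$ be the $k$-th cohomology group of the cone. It vanishes for $k<-1$, and it commutes with filtered colimits since $W$ and $Y$ are spectral.

For $Z\subset W$ closed, let $M_Z$ be the direct image of the constant sheaf $M$ on $Z$. Suppose that $C^k(M_Z)$ contains some $\xi\neq0$, with $k$ minimal among all such $Z$. By Zorn's lemma and commutation with colimits, we may shrink $Z$ so that $\xi$ vanishes on all proper closed subsets of $Z$. By hypothesis $Z$ is not irreducible, so it is a union of two proper closed subsets $Z_1$ and $Z_2$. The exact sequence
\[
0=C^{k-1}(M_{Z_1\cap Z_2})\to C^k(M_Z)\to C^k(M_{Z_1})\oplus C^k(M_{Z_2})
\]
gives a contradiction. So $C^*(M_Z)=0$.

Consequently $C^*$ vanishes on extensions by zero of constant sheaves on locally closed subsets, hence on sheaves pulled back from finite $T_0$-spaces. As $W$ is a cofiltered limit of such spaces, every $F$ is a filtered colimit of such sheaves.
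\end{proof}

Let $X_J$ be the category of \'etale $X$-schemes, with the topology whose coverings are the finite families $(U_i\to U)$ such that $\coprod U_i^{\an}\to U^{\an}$ is surjective. We write $F^J$ for the J-sheafification of an \'etale sheaf $F$, and call $F$ \emph{negligible} if $F^J=0$.

A sheaf is negligible if and only if its geometric stalks above $X^J$ vanish. To see this, note that the image of a J-covering of $U$ contains $U^J$. Conversely, an open subset of $U$ containing the quasi-compact set $U^J$ contains a quasi-compact open subset that J-covers $U$.

\begin{thm}\label{thJ}
Let $F$ be an abelian \'etale sheaf on $X$.
\begin{enumerate}
\item[(i)] If $F$ is negligible, then $H^k_{\et}(X,F)=0$ for all $k$.
\item[(ii)] The morphism $H^k_{\et}(X,F)\to H^k(X_J,F^J)$ is an isomorphism for all $k$.
\item[(iii)] Let $I\subset A$ be a finitely generated ideal. If $F$ is a sheaf of $\Q$-vector spaces whose stalks vanish above $X^J\setminus V(I)$, then $H^k_{\et}(X,F)=0$ for $k>\dim Z(I)$.
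\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Tags 0DCR and 0DCS]{SP}, there is an extension $A\subset A'=\varinjlim B_\lambda$, filtered colimit of finite free $A$-algebras, all of whose local rings are strictly henselian. Set $X_\lambda:=\Spec B_\lambda$ and $X':=\Spec A'$. Let $\pi:X'\to X$ be the projection and put $Y:=\pi^{-1}(X^J)$.

Let $\kp\subset A'$ be a prime with preimages $\kp_\lambda\subset B_\lambda$. Then $V(\kp)\cap Y$ is the limit of the spectral spaces $V(\kp_\lambda)\cap X_\lambda^J$. These are irreducible by Proposition \ref{propJ}\,(i) applied to the Stein algebras $B_\lambda$. Passing to the limit gives $\RR\Gamma(V(\kp)\cap Y,M)=M$, so Lemma \ref{lemspectral} applies to $Y\subset X'$. Since $\pi$ is integral and the local rings of $X'$ are strictly henselian, we obtain
\begin{equation}\label{eqY}
H^k_{\et}(X,\pi_*\pi^*F)=H^k_{\et}(X',\pi^*F)=H^k_{\mathrm{Zar}}(X',\pi^*F)=H^k(Y,(\pi^*F)|_Y).
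\end{equation}

(i) The Zariski stalks of $\pi^*F$ are geometric stalks of $F$, so the groups \eqref{eqY} vanish. The stalks of $\pi_*\pi^*F$ are colimits of finite sums of copies of the corresponding stalks of $F$. Hence the cokernel $F'$ of the injection $F\to\pi_*\pi^*F$ is negligible. We get $H^0_{\et}(X,F)=0$ and $H^k_{\et}(X,F)\simeq H^{k-1}_{\et}(X,F')$, and conclude by induction on $k$.

(ii) Let $\iota:X_J\to X_{\et}$ be the morphism of sites. The morphism $F\to\RR\iota_*F^J$ becomes an isomorphism after J-sheafification, as cohomology classes of positive degree vanish locally. Apply (i) to the cohomology sheaves of its cone.

(iii) Let $i:\Spec A/I\to X$ be the inclusion. The surjection $F\to i_*i^*F$ has negligible kernel. By (i), we may replace $S$ with the subspace defined by $I$, and so assume that $I=0$. The traces of the finite flat morphisms $X_\lambda\to X$ \cite[XVII, 6.2.3]{SGA4} show that $H^k_{\et}(X,F)$ injects into \eqref{eqY}. As $\pi$ is integral, Proposition \ref{propJ}\,(ii) gives $\dim Y\leq\dim S$. It remains to apply Scheiderer's theorem that the cohomological dimension of a spectral space is at most its Krull dimension \cite[Tag 0A3G]{SP}.
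\end{proof}

\subsection{The structure sheaf}\label{parO}

The presheaf $U\mapsto\cO(U^{\an})$ is a sheaf on $X_J$, and $\cO^J$ is a subsheaf of it. Indeed, if $U$ is standard and $b\in B$ is zero in $\cO(U^{\an})$, then Lemma \ref{lemdiv} with $\sigma=0$ and $\sigma'=b$ shows that $b$ vanishes J-locally on $U$. One has $\G_m^J=(\cO^J)^\times$, and $c^k$ factors through $H^k(X_J,\G_m^J)$. Lemma \ref{lemdiv} also gives the following criterion.
\begin{quote}
$(*)$ Let $U$ be standard and let $\sigma,\sigma'$ be global sections of a coherent sheaf on $T$. If $\sigma$ is a basis of this sheaf on $U^{\an}$, then $\sigma'/\sigma\in\cO^J(U)$.
\end{quote}

The kernel $N$ of $A\to\cO(S_{\red})$ may contain elements that are not nilpotent, so the next statement needs a proof.

\begin{prop}\label{propred}
For $k\geq1$, one has $H^k_{\et}(X,\G_m)\simeq H^k_{\et}(\Spec\cO(S_{\red}),\G_m)$.
\end{prop}

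\begin{proof}
We have $\cO(S_{\red})=A/N$. Set $\cN:=N\cO_X$. It suffices to show that $F:=\ker(\G_m\to(\cO_X/\cN)^\times)$ has no higher cohomology. By Theorem \ref{thJ}\,(ii), and since $\cN$ is quasi-coherent, it is enough to prove that $F^J\simeq\cN^J$.

Let $U=D(g)$ be standard and let $f=b/g^m\in\cN(U)$, with $b\in NB$. As $b$ is locally nilpotent on $T$, any formal power series $u$ defines a global section $u(f)$ of the sheaf $\cO_T[1/g]$. The subsheaf generated by $1$ and $u(f)$ is coherent, because it locally embeds in the quotient of $\cO_T$ by its $g$-power torsion. By $(*)$, we get $u(f)\in\cO^J(U)$. Taking $u=(1+x)^{-1}$ shows that $F^J=1+\cN^J$. Taking $u=(e^x-1)/x$ and $u=\log(1+x)/x$ shows that $\exp$ and $\log$ induce inverse isomorphisms between $\cN^J$ and $1+\cN^J$.
\end{proof}

\section{Cohomology in higher degrees}

\subsection{Cartier divisors versus Weil divisors}\label{pardiv}

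In this paragraph, $S$ is reduced and locally factorial outside a nowhere dense analytic subset $\Sigma$. Fix a finitely generated ideal $I\subset A$ with $Z(I)=\Sigma$. If $D$ is an irreducible analytic subset of a Stein space, we denote by $\eta_D$ the prime ideal of functions vanishing on $D$. A constructible set containing $\eta_D$ contains a dense subset of $D$.

The total ring of fractions $K$ of $A$ is the product of the meromorphic function fields $\cM(S_i)$ of the irreducible components $S_i$ of $S$. The image of $j:\Spec K\to X$ lies in $X^J$: a nonempty constructible subset of $\Spec K$ is defined by an idempotent, so it contains some $\eta_{S_i}$. Set $\cK:=j_*\G_m$. By flatness, $\G_m\subset\cK$.

Let $a\in A$ be a nonzerodivisor and let $\mathcal D_a$ be the set of irreducible components of $Z(a)$ not contained in $\Sigma$. For $D\in\mathcal D_a$, the ring $A_{\eta_D}$ is the discrete valuation ring of the order of vanishing along $D$, on the field $\cM(S_i)$ of the unique component containing $D$. Indeed, a function vanishing on $S_i$ is killed by an element outside $\eta_D$, and a meromorphic function with no pole along $D$ has a denominator outside $\eta_D$, both by Theorem A.

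Let $\cW_a$ be the direct image of $\Z$ by $\coprod_{D\in\mathcal D_a}\Spec\kappa(\eta_D)\to X$. Thus $\cW_a(U)$ is the group of all integer-valued functions on the set of points of $U$ above the $\eta_D$. Set $\cW:=\varinjlim_a\cW_a$, where the transition maps are extensions by zero. The local rings of $U$ at these points are discrete valuation rings, and a section of $\cK$ over $U$ comes from a unit on $U[1/a]$ for some $a$. Taking valuations therefore defines a morphism
\[
\dv:\cK\to\cW
\]
that vanishes on $\G_m$.

If $U$ is standard, this morphism has an analytic description. The preimage in $T$ of $D\in\mathcal D_a$ has finitely many irreducible components $E$, all mapping onto $D$. The characteristic polynomial over $A$ of an element of $\bigcap_E\eta_E$ is a power of the variable modulo $\eta_D$. Hence a prime of $B$ above $\eta_D$ contains some $\eta_E$, and equals it since $B$ is finite over $A$. So the points of $U$ above $\eta_D$ are the $\eta_E$ such that $E$ meets $U^{\an}$. The valuation at $\eta_E$ is the order of vanishing along $E$, because a uniformizer of $A_{\eta_D}$ has value $1$ for both, and the elements of $B\setminus\eta_E$ have value $0$ for both.

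\begin{lem}\label{lemCW}
The stalks of $\ker(\dv)/\G_m$ and of $\coker(\dv)$ vanish above $X^J\setminus V(I)$.
\end{lem}

\begin{proof}
Let $U=D(g)$ be standard and lie over $X\setminus V(I)$. Then $U^{\an}$ is locally factorial. We show that sections over $U$ of the two sheaves vanish J-locally.

Let $f\in\cK(U)$ satisfy $\dv(f)=0$. Write $f=b/(ag^m)$, with $b\in B$ and $a\in A$ a nonzerodivisor. This meromorphic function on the normal space $U^{\an}$ has no pole in codimension $1$, so it is holomorphic. By Lemma \ref{lemdiv} with $\sigma=ag^m$ and $\sigma'=b$, it is J-locally a section of $\cO$. The same holds for $1/f$, so $f$ is J-locally a section of $\G_m$.

Now let $w\in\cW_a(U)$. We may assume that $w\geq0$. Consider the locally finite product of ideal sheaves $\cI:=\prod_E\cI_E^{w(\eta_E)}\subset\cO_T$, where $E$ runs over the irreducible components of $Z(a)\subset T$ that meet $U^{\an}$, and $\cI_E$ is the ideal of $E$. By factoriality, $\cI$ is invertible on $U^{\an}$. Lemma \ref{lemgen} gives finitely many $s_l\in\cI(T)$ and open subsets $U_l$ that J-cover $U$, such that $s_l$ generates $\cI$ on $U_l^{\an}$. The constructible set $U_l\cap V(s_l)\cap D(a)$ has no classical point. So it has no J-point, and in particular no point above $\Spec K$. Hence $s_l\in\cK(U_l)$, and the analytic description of $\dv$ shows that $\dv(s_l)=w|_{U_l}$.
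\end{proof}

\begin{lem}\label{lemacyclic}
One has $H^k_{\et}(X,\cK\otimes\Q)=H^k_{\et}(X,\cW\otimes\Q)=0$ for $k\geq1$.
\end{lem}

\begin{proof}
Both $\cK$ and $\cW_a$ are direct images of sheaves on the spectrum of a product of fields $R$, namely $K$ and $\prod_{D\in\mathcal D_a}\kappa(\eta_D)$. The same holds after tensoring with $\Q$, because $\Spec R\to X$ is affine. An affine \'etale $R$-scheme has dimension $0$. Sheaves of $\Q$-vector spaces on it have no higher cohomology, since its underlying space is profinite and higher Galois cohomology is torsion. The Leray spectral sequence gives the vanishing for $\cK\otimes\Q$ and $\cW_a\otimes\Q$, and we pass to the colimit over $a$.
\end{proof}

\subsection{Computation of the cohomology}

\begin{thm}\label{thhigh}
Assume that $S_{\red}$ is locally factorial outside an analytic subset $\Sigma$ of dimension $\leq e$, where $e\geq-1$. Then $H^k_{\et}(X,\G_m)$ is torsion for $k\geq e+3$. For $k\geq e+4$, it is isomorphic to $\varinjlim_nH^k(S,\Z/n)$, and $c^k$ has kernel $H^k(S,\Z)\otimes\Q/\Z$ and image $H^{k+1}(S,\Z)_{\tors}$.
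\end{thm}

\begin{proof}
By Proposition \ref{propred}, we may assume that $S$ is reduced. After intersecting $\Sigma$ with the singular locus, we are in the setting of \S\ref{pardiv}. Consider the complex $L:=[\cK\to\cW]\otimes\Q$ in degrees $0$ and $1$. By Lemma \ref{lemacyclic}, $H^k_{\et}(X,L)=0$ for $k\geq2$.

Let $C$ be the cone of $\G_m\otimes\Q\to L$. Its cohomology sheaves lie in degrees $0$ and $1$. By Lemma \ref{lemCW} and Theorem \ref{thJ}\,(iii), they have no cohomology in degrees $>e$. Hence $H^{k-1}_{\et}(X,C)=0$ for $k\geq e+3$. For such $k$, we deduce that $H^k_{\et}(X,\G_m)\otimes\Q=0$.

If $k\geq e+4$, the groups of degrees $k-1$ and $k$ are both torsion. A torsion group vanishes after tensoring with $\Q/\Z$, so the remaining assertions follow from \eqref{kummer} and \eqref{snake}.
\end{proof}

\subsection{Nontorsion classes in every degree}

The varieties used below are higher-dimensional versions of Reid's pagodas \cite{Re}. A different example with $e=0$ is given in \cite[Proposition 4.9]{BH}.

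\begin{prop}\label{propsharp}
For every $e\geq0$, there is a normal Stein space $S$ of dimension $e+3$, smooth outside an analytic subset of dimension $e$, such that $H^{e+2}_{\et}(\Spec\cO(S),\G_m)$ is not torsion.
\end{prop}

\begin{proof}
Let $\Delta\subset\A^{e+2}$ be the hyperplane $s_0+\dots+s_{e+1}=1$. Set $f:=s_0\cdots s_{e+1}$ and $\Gamma:=\{f=0\}\subset\Delta$. The covering of $\Gamma$ by its irreducible components shows that $H^*_{\mathrm{Zar}}(\Gamma,\Z)\simeq H^*(\Gamma^{\an},\Z)$ is the cohomology of the $e$-sphere. Let $\gamma\in H^e_{\mathrm{Zar}}(\Gamma,\Z)$ induce a generator of the reduced cohomology. Define
\[
M:=\begin{pmatrix}x&z\\ z+f&y\end{pmatrix},\qquad V:=\{\det M=0\}\subset\A^3\times\Delta,\qquad S:=V^{\an}.
\]
Let $\widetilde V\subset V\times\P^1$ parametrize the lines in the kernel of $M$. It is a bundle of affine lines over $\Delta\times\P^1$, so it is smooth with the homotopy type of $\P^1(\C)$. The projection $\pi:\widetilde V\to V$ has fiber $\P^1$ over $\{M=0\}\simeq\Gamma$, and is an isomorphism elsewhere. Thus $V$ is a hypersurface that is smooth in codimension $2$. It is therefore normal, and $\pi_*\G_m=\G_m$.

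The line bundle $\cO(1)$ defines a section of $\RR^1\pi_*\G_m$ supported on $\Gamma$, hence a morphism $\Z_\Gamma\to\RR^1\pi_*\G_m$. Let $\alpha$ be the image of $\gamma$ under the Leray differential $H^e_{\et}(V,\RR^1\pi_*\G_m)\to H^{e+2}_{\et}(V,\G_m)$.

On the topological side, $\RR^1\pi^{\an}_*\Z=0$ and $\RR^2\pi^{\an}_*\Z=\Z_{\Gamma^{\an}}$, generated by $c_1(\cO(1))$. The morphism $\cO^\times\to\Z[1]$ given by the exponential sequence compares the two Leray spectral sequences. It shows that the image of $\alpha$ in $H^{e+3}(S,\Z)$ is, up to sign, the image of $\gamma$ in the exact sequence
\[
H^{e+2}(\widetilde V^{\an},\Z)\to H^e(\Gamma^{\an},\Z)\to H^{e+3}(S,\Z).
\]
The left arrow is zero if $e>0$, and its image consists of the constant functions if $e=0$. So the image of $\alpha$ in $H^{e+3}(S,\Z)$ is not torsion. Neither, then, is the pullback of $\alpha$ by $\Spec\cO(S)\to V$.
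\end{proof}

\section{Degree $2$ cohomology of singular Stein spaces}

\subsection{Pullbacks to manifolds}

For a finite-dimensional complex space $W$, set $W_0:=W_{\red}$ and let $W_{j+1}$ be the reduced singular locus of $W_j$. Only finitely many $W_j$ are nonempty. Fix resolutions $\pi_j:\widetilde W_j\to W_j$ that are isomorphisms over $W_j\setminus W_{j+1}$.

\begin{lem}\label{lemtest}
If $\alpha\in H^2(W,\cO_W^\times)$ vanishes on all the $\widetilde W_j$, then $f^*\alpha=0$ for every holomorphic map $f:M\to W$ from a complex manifold.
\end{lem}

\begin{proof}
We may assume that $M$ is connected. Let $j$ be maximal such that $f$ factors through $W_j$, and let $\cL$ be an invertible $\alpha$-twisted sheaf on $\widetilde W_j$. The twisted coherent sheaf $f^*\pi_{j*}\cL$ has generic rank $1$. Its reflexive hull is invertible because $M$ is a manifold.
\end{proof}

\subsection{A uniform Brian\c con--Skoda statement}

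In this paragraph, $S$ is reduced of dimension $d\geq1$. The \emph{trace ideal} of a coherent sheaf $\cF$, twisted or not, is the image of $\cF\otimes\cF^\vee\to\cO_S$. If $\cF$ is generically invertible on every component of $S$, interpolation shows that this ideal has a global section that is a nonzerodivisor. The following lemma is proved by the Koszul complex argument of Lipman and Teissier \cite{LT}.

\begin{lem}\label{lemBS}
There is a nonzerodivisor $c\in A$ with the following property. Let $z\in S$, let $I\subset\cO_{S,z}$ be an ideal that is generated by $d$ elements and contains a nonzerodivisor, and let $f\in\cO_{S,z}$ be integral over $I$. Then $cf^d\in I$.
\end{lem}

\begin{proof}
Let $\omega$ be the direct image of the canonical bundle of a resolution of $S$, which does not depend on the resolution. Let $c$ be a nonzerodivisor in its trace ideal.

Over a neighborhood of $z$, choose a projective resolution $\pi:S'\to S$ such that $I\cO_{S'}=\cO_{S'}(-E)$ is invertible. The generators of $I$ give an exact Koszul complex
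\[
0\to\omega_{S'}\to\omega_{S'}(-E)^{\oplus d}\to\dots\to\omega_{S'}(-(d-1)E)^{\oplus d}\to\omega_{S'}(-dE)\to0.
\]
As $\cO_{S'}(-E)$ is globally generated, one has $\RR^i\pi_*\omega_{S'}(-jE)=0$ for $i>0$ and $j\geq0$, by the relative Kawamata--Viehweg vanishing theorem for projective morphisms of complex spaces \cite[\S3]{Na}. So the complex remains exact after applying $\pi_*$. Since $f$ is a section of $\cO_{S'}(-E)$, we get
\[
f^d\omega_z\subset(\pi_*\omega_{S'}(-dE))_z\subset I\omega_z.
\]
Writing $c=\sum\varphi_i(s_i)$ with $s_i\in\omega_z$ and $\varphi_i\in\omega_z^\vee$ gives $cf^d\in I$.
\end{proof}

\begin{lem}\label{lemt}
Let $\cF$ be a torsion-free twisted coherent sheaf on $S$, of generic rank $1$ on every component. There is a nonzerodivisor $t\in A$ such that, for every $z\in S$, one can find $m_1,\dots,m_d\in\cF_z$ with the following property. If $m'_j\in\cF_z$ is congruent to $m_j$ modulo $\km_z\cF_z$ for all $j$, then
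\begin{enumerate}
\item[(i)] $t=\sum_{j=1}^d\nu_j(m_j')$ for some $\nu_j\in\cF_z^\vee$;
\item[(ii)] $t\cF_z\subset\sum_{j=1}^d\cO_{S,z}m'_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cT$ be the trace ideal of $\cF$ and let $t_0\in\cT(S)$ be a nonzerodivisor. Set $t:=ct_0^d$, with $c$ as in Lemma \ref{lemBS}.

The projective scheme $P:=\operatorname{Proj}\bigoplus_n\cT_z^n/\km_z\cT_z^n$ has dimension $\leq d-1$. The linear forms $\mu(m)$, for $\mu\in\cF_z^\vee$ and $m\in\cF_z$, have no common zero on $P$. They depend only on the classes of $\mu$ and $m$ modulo $\km_z$, and these range over an irreducible variety. We can therefore choose successively $d$ pairs $(\mu_j,m_j)$ so that the $\mu_j(m_j)$ have no common zero on $P$. It follows that the $\mu_j(m_j')$ generate a reduction $I$ of $\cT_z$ (see \cite[Chapter 8]{HS}). So $t_0$ is integral over $I$, and in particular $I$ contains a power of $t_0$. Lemma \ref{lemBS} shows that $t\in I$, which proves (i).

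As $\cF_z$ is torsion-free of rank $1$, one has $\nu(m)x=\nu(x)m$ for all $m,x\in\cF_z$ and $\nu\in\cF_z^\vee$. Hence $tx=\sum\nu_j(x)m_j'$, which proves (ii).
\end{proof}

\subsection{Splitting a class on a J-covering}

Fix $\alpha\in H^2(S,\cO_S^\times)$. A \emph{chart} for $\alpha$ consists of a standard \'etale scheme $U\subset\Spec B$ and of an $\alpha$-twisted coherent sheaf $\cL$ on the whole of $T$ that is invertible on $U^{\an}$. We say that it covers the image of $U^{\an}\to S$. This image is the complement of an analytic subset, since the image of $U$ in $X$ is open and quasi-compact.

\begin{prop}\label{propdescent}
If finitely many charts cover $S$, then $\alpha$ is in the image of $c^2$.
\end{prop}

\begin{proof}
Taking a disjoint union, we may assume that one chart $(U,\cL)$ covers $S$, so $U\to X$ is a J-covering. The fiber powers of $U$ over $X$ are standard. The coherent sheaf $\cG:=\cHom(p_1^*\cL,p_2^*\cL)$ on $T\times_ST$ is untwisted, and invertible on $(U\times_XU)^{\an}$. Lemma \ref{lemgen} gives finitely many global sections $\sigma_l$ of $\cG$, and open subsets $V_l$ that J-cover $U\times_XU$, such that $\sigma_l$ is an isomorphism on $V_l^{\an}$. By criterion $(*)$ of \S\ref{parO}, the ratios $\sigma_l/\sigma_{l'}$ are sections of $\G_m^J$. They define a $\G_m^J$-torsor $P$ on $U\times_XU$ whose associated holomorphic line bundle is the restriction of $\cG$.

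Both $p_{23}^*\sigma_{l'}\circ p_{12}^*\sigma_l$ and $p_{13}^*\sigma_{l''}$ are global sections of $\cHom(p_1^*\cL,p_3^*\cL)$ on $T\times_ST\times_ST$. By $(*)$, their ratio is a section of $\G_m^J$ on $p_{12}^{-1}V_l\cap p_{23}^{-1}V_{l'}\cap p_{13}^{-1}V_{l''}$. Composition thus defines an isomorphism $p_{12}^*P\otimes p_{23}^*P\simeq p_{13}^*P$. It is associative, since sections of $\G_m^J$ are determined by the holomorphic functions they induce.

These data descend the trivial gerbe on $U$ to a $\G_m^J$-gerbe on $X_J$. By construction, the induced $\cO_S^\times$-gerbe is that of invertible $\alpha$-twisted sheaves, whose class is $\alpha$ up to a sign convention. We conclude by Theorem \ref{thJ}\,(ii).
\end{proof}

The next proposition is the inductive step in the proof of Theorem \ref{th3}.

\begin{prop}\label{propcharts}
Let $S$ be reduced of dimension $d\geq1$. Assume that $\alpha$ vanishes on a resolution of $S$, and that $\alpha|_Z$ comes from $H^2_{\et}(\Spec\cO(Z),\G_m)$ for every closed subspace $Z\subset S$ of dimension $<d$. Then finitely many charts cover $S$.
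\end{prop}

\begin{proof}
It suffices to show that every discrete subset $\Xi\subset S$ is covered by finitely many charts. Indeed, taking one point on each irreducible component of the part of $S$ not yet covered lowers the dimension of that part.

\smallskip\noindent\emph{Step 1: a twisted sheaf on a hypersurface.}
Let $\cF$ be the direct image of an invertible $\alpha$-twisted sheaf on a resolution of $S$. Let $t$ be given by Lemma \ref{lemt}. By assertion (i) of that lemma, $\cF$ is invertible where $t\neq0$, so $(D(t),\cF)$ is a chart. We may thus assume that $\Xi$ lies in the subspace $Z$ defined by $t$.

By hypothesis, $\alpha|_Z$ comes from some $\alpha_Z\in H^2_{\et}(\Spec A/t,\G_m)$. Closed immersions have no higher direct images, so $X$ is covered by finitely many standard \'etale schemes $U$ such that $\alpha_Z$ vanishes on $U\cap\Spec B/t$. Fix one of them. There is an $\alpha_Z$-twisted sheaf of finite presentation on $\Spec B/t$ that is invertible on $U\cap\Spec B/t$. To construct it, descend to a noetherian ring and extend an invertible twisted sheaf to a coherent one (compare the proof of \cite[Theorem 5.1]{BH}). Let $\cQ$ be its analytification, viewed as an $\alpha$-twisted coherent sheaf on $T$.

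Let $\Xi'$ be the set of points of $U^{\an}$ above $\Xi$. It is discrete in $T$. It is enough to construct a chart that covers the image of $\Xi'$. We still write $\cF$ for the pullback of $\cF$ to $T$. For $z\in\Xi'$, we write $(R,\km)$ for the local ring $\cO_{T,z}$, which is also a local ring of $S$. We fix an isomorphism $\cQ_z\simeq R/t$, and elements $m_1,\dots,m_d\in\cF_z$ as in Lemma \ref{lemt}.

\smallskip\noindent\emph{Step 2: bounding the number of generators.}
One has $\cHom(\cQ,\cF/t\cF)_z=\cF_z/t\cF_z$. By interpolation, there are global morphisms $\psi_1,\dots,\psi_d:\cQ\to\cF/t\cF$ such that, for all $z\in\Xi'$, the germ $\psi_j(1)$ is the class of some $m'_j\equiv m_j$ modulo $\km\cF_z$. Let $\cF'\subset\cF$ be the preimage of $\sum_j\psi_j(\cQ)$. By Lemma \ref{lemt}\,(ii),
\[
\cF'_z=t\cF_z+\sum_jRm_j'=\sum_jRm_j'.
\]
So $\cF'_z$ is generated by $d$ elements.

\smallskip\noindent\emph{Step 3: creating a free summand.}
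One has $\cExt^1(\cQ,\cF')_z=\cF'_z/t\cF'_z$. By interpolation, there are global sections $\xi_1,\dots,\xi_d$ of $\cExt^1(\cQ,\cF')$ such that, for all $z\in\Xi'$, the germ of $\xi_j$ is the class of some $m_j''\equiv m_j'$ modulo $\km\cF'_z$. Since $H^2(T,\cHom(\cQ,\cF'))=0$, they come from an extension of $\alpha$-twisted coherent sheaves
\[
0\to(\cF')^{\oplus d}\to\cP\to\cQ\to0.
\]
For $z\in\Xi'$, we have
\[
\cP_z\simeq\big((\cF'_z)^{\oplus d}\oplus R\big)\big/R\cdot(m_1'',\dots,m_d'',-t).
\]
By Lemma \ref{lemt}\,(i), we can write $t=\sum\nu_j(m_j'')$ with $\nu_j\in\cF_z^\vee$. The formula $\lambda(x_1,\dots,x_d,y):=\sum\nu_j(x_j)+y$ then defines a surjection $\lambda:\cP_z\to R$. Set $r:=d^2+1$. By Step 2, the module $\cP_z$ has generators $p_1,\dots,p_r$ with $\lambda(p_1)=1$ and $\lambda(p_i)=0$ for $i>1$. The point is that $r$ does not depend on $z$.

\smallskip\noindent\emph{Step 4: splitting off the free summand.}
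By interpolation, there is a global endomorphism $\varphi$ of $\cP$ that is congruent to the projector $p\mapsto\lambda(p)p_1$ modulo $\km\operatorname{End}(\cP_z)$, for all $z\in\Xi'$. On the generators $p_i$, it acts by a matrix congruent to $\operatorname{diag}(1,0,\dots,0)$. By the Cayley--Hamilton theorem, $\varphi_z$ is a root of a monic polynomial of degree $r$ that is congruent to $x^{r-1}(x-1)$ modulo $\km$.

Now interpolate in the kernel of the morphism $\cO_T^{\oplus r+1}\to\cEnd(\cP)$ given by $1,\varphi,\dots,\varphi^r$. This yields $g_0,\dots,g_r\in B$ with $\sum g_i\varphi^i=0$ and $\sum g_i(z)x^i=x^{r-1}(x-1)$ for all $z\in\Xi'$. The endomorphism $g_r\varphi$ is a root of the monic polynomial
\[
h(x):=x^r+\sum_{i<r}g_ig_r^{r-1-i}x^i\in B[x],
\]
whose value at each $z\in\Xi'$ is again $x^{r-1}(x-1)$.

The algebra $B':=B[x]/(h)$ is finite free over $A$. Let $q:T'\to T$ be the analytification of $\Spec B'\to\Spec B$. Letting $x$ act by $g_r\varphi$ makes $\cP$ a $q_*\cO_{T'}$-module. So $\cP=q_*\cL$ for some $\alpha$-twisted coherent sheaf $\cL$ on $T'$.

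For $z\in\Xi'$, set $z':=(z,1)\in T'$. The derivative $h'$ does not vanish at $z'$, so $\cO_{T',z'}=R$. The module $\cL_{z'}$ is a direct summand of $\cP_z$. Its reduction modulo $\km$ is the eigenspace of $\varphi$ for the eigenvalue $1$ in $\cP_z/\km\cP_z$, which is the line spanned by $p_1$. By Nakayama's lemma, $\cL_{z'}$ is cyclic and $\lambda$ maps it onto $R$. Hence $\cL_{z'}\simeq R$.

The locus where $\cL$ is not invertible is analytic. Let $U'\subset\Spec B'$ be the intersection of $D(h')$, of the preimage of $U$, and of a quasi-compact open subset whose analytification is the complement of that locus. Then $(U',\cL)$ is a chart that contains all the points $z'$, as required.
\end{proof}

\subsection{The image of the comparison morphism}

\begin{thm}\label{thtwo}
For $\alpha\in H^2(S,\cO_S^\times)$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] The class $\alpha$ comes from a unique element of $H^2_{\et}(X,\G_m)$.
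\item[(ii)] For every complex manifold $M$ and every holomorphic map $f:M\to S$, the class $f^*\alpha$ is torsion.
\item[(iii)] The pullback of $\alpha$ to each of the manifolds $\widetilde S_j$ is torsion.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness in (i) is the injectivity of $c^2$ \cite[Theorem 1.5]{BH}. Lemma \ref{lemtest}, applied to a multiple of $\alpha$, shows that (ii) and (iii) are equivalent.

Assume (i). By a limit argument \cite[Tag 09YQ]{SP}, there are an affine $\C$-scheme $V$ of finite type, a class $\alpha_V\in H^2_{\et}(V,\G_m)$ and a holomorphic map $S\to V^{\an}$ that pulls $\alpha_V^{\an}$ back to $\alpha$. The iterated singular loci of $V$ have algebraic resolutions. On these, $\alpha_V$ is torsion by Grothendieck's theorem \cite[II, Proposition 1.4]{Gr}. Lemma \ref{lemtest} applied to $V^{\an}$ gives (ii).

We prove that (ii) implies (i) by induction on $d=\dim S$, the case $d=0$ being trivial. By Proposition \ref{propred} and since $H^2(S,\cO_S^\times)=H^3(S,\Z)$, we may assume that $S$ is reduced. The cokernel of $c^2$ is torsion-free by Proposition \ref{proptors}, so we may replace $\alpha$ with a positive multiple and assume that it vanishes on a resolution of $S$. Condition (ii) passes to closed subspaces. The induction hypothesis therefore allows us to apply Proposition \ref{propcharts}, and Proposition \ref{propdescent} concludes the proof.
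\end{proof}

\section{The Brauer group in arbitrary dimension}\label{secbeta}

We now let $S$ be any Stein space. We use the Oka principle in the following form: every continuous section of a holomorphic fiber bundle over $S$, with fiber a complex homogeneous space, is homotopic to a holomorphic section (see \cite[Theorem 2.1]{Be}, which allows nonreduced $S$). The proof below follows that of \cite[Theorem 1.1]{BH}, while keeping track of which bundles are of finite type. For the relation between such bundles and projective modules over rings of continuous functions, see Vaserstein \cite{Va}.

\begin{thm}\label{thbeta}
There are natural isomorphisms
\[
\Br(\cO(S))\simeq\Br_{\topo}(\beta S)\simeq\check H^3(\beta S,\Z)_{\tors},
\]
where $\Br_{\topo}$ is the Brauer group of topological Azumaya algebras.
\end{thm}

\begin{proof}
Let $G$ be $\GL_n$ or $\PGL_n$, embedded in $\GL_r$ with $r=n$ or $r=n^2$. For $N\geq r$, the homogeneous space $Y_N:=\GL_N/(G\times\GL_{N-r})$ is an affine variety. It parametrizes the decompositions $\cO^{\oplus N}=E\oplus E'$ with $E$ of rank $r$, together with a reduction of the structure group of $E$ to $G$. Any $G$-torsor on an affine $\C$-scheme, and any topological $G$-bundle on a compact space, is pulled back from some $Y_N$. Let $\mathcal B(G)$ be the set of isomorphism classes of topological $G$-bundles on $S$ that are pulled back from some $Y_N$.

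We claim that $H^1_{\et}(\Spec\cO(S),G)\to\mathcal B(G)$ is bijective. A continuous map $S\to Y_N^{\an}$ is homotopic to a holomorphic one, that is, to an element of $Y_N(\cO(S))$. This proves surjectivity. If two finite projective modules, or two Azumaya algebras, are topologically isomorphic, then their analytifications are isomorphic by the Oka principle. Taking global sections proves injectivity.

Restriction to $S$ is also a bijection from the set of isomorphism classes of $G$-bundles on $\beta S$ to $\mathcal B(G)$. Indeed, $Y_N^{\an}$ has a compact deformation retract, so every map $S\to Y_N^{\an}$ is homotopic to one that extends to $\beta S$. For injectivity, take two bundles on $\beta S$ that are isomorphic over $S$, and reduce their structure groups to a maximal compact subgroup $H\subset G$. As $S$ is paracompact and $G/H$ is contractible, the two $H$-bundles are isomorphic over $S$. The bundle of their isomorphisms has compact total space, so its section over $S$ extends to $\beta S$.

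These bijections respect tensor products and the formation of endomorphism algebras. In both settings, every Brauer class has a representative of constant degree. This gives the first isomorphism.

The morphism $\Br_{\topo}(\beta S)\to\check H^3(\beta S,\Z)_{\tors}$ is injective by \cite[I, \S1]{Gr}. By continuity of \v Cech cohomology, a torsion class on $\beta S$ is the pullback of a torsion class on a finite polyhedron. There it comes from a topological Azumaya algebra by Serre's theorem \cite[I, Corollaire 1.7]{Gr}. This proves surjectivity.
\end{proof}

\end{document}
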